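# A short proof of the 3-local splitting of $\mathrm{Tmf}_0(7)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meier and Ozornova decomposed $\mathrm{Tmf}_0(7)$ and $\mathrm{TMF}_0(7)$ at the prime 3, using a computer calculation of invariants in a module of rank 48 and a calculation of spectral sequence differentials. We prove their theorem without either calculation. The underlying splitting of vector bundles is checked at a single supersingular curve, and the summand $\Sigma^{36}\mathrm{TMF}$ is identified by the trace form.

## 1. Introduction

All stacks are over $\mathbb Z_{(3)}$ and all spectra are localized at 3. Let $M\subset\overline M$ be the moduli stack of elliptic curves and its compactification. Let $\omega$ be the Hodge bundle, and write $F\omega^m$ for $F\otimes\omega^{\otimes m}$. Let
$$f:\overline M_1(2)\to\overline M,\qquad g:X=\overline M_1(7)\to\overline M,\qquad h:\overline M_0(7)\to\overline M$$
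be the normalizations of $\overline M$ in the stacks of elliptic curves with the indicated level structures. Put
$$E=f_*\mathcal O,\qquad U=g_*\mathcal O,\qquad V=h_*\mathcal O .$$

**Theorem** (Meier–Ozornova [MO, Theorems 1.5 and 1.7]).

**(a)** *There is an isomorphism of vector bundles on $\overline M$*
$$V\cong\mathcal O\oplus\omega^{-6}\oplus E\omega^{-2}\oplus E\omega^{-4}.$$

**(b)** *There is an invertible $\mathrm{Tmf}$-module $L$ and an equivalence of $\mathrm{Tmf}$-modules*
$$\mathrm{Tmf}_0(7)\simeq\mathrm{Tmf}\oplus\Sigma^4\mathrm{Tmf}_1(2)\oplus\Sigma^8\mathrm{Tmf}_1(2)\oplus L .$$

**(c)** *One has $L\otimes_{\mathrm{Tmf}}\mathrm{TMF}\simeq\Sigma^{36}\mathrm{TMF}$, and there is an equivalence of $\mathrm{TMF}$-modules*
$$\mathrm{TMF}_0(7)\simeq\mathrm{TMF}\oplus\Sigma^4\mathrm{TMF}_1(2)\oplus\mathrm{TMF}_1(2)\oplus\Sigma^{36}\mathrm{TMF}.$$

### Previous work

Meier [Me3] proved splitting theorems for tame level structures. These exclude $\Gamma_0(7)$ at the prime 3. The only proof of the theorem that I know is the one in [MO].

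For (a), that proof presents the ring of modular forms for $\Gamma_1(7)$, finds the universal Weierstrass equation from $q$-expansions, and proves a flatness theorem over the stack of cubic curves. It then uses MAGMA to find a basis of a module of rank 48 and a basis of its invariants. For (c), it combines the Picard group computation of Mathew and Stojanoska [MS] with Olbermann's computation of differentials for $\mathrm{TMF}_0(7)$ [MO, Appendix B].

### What is new

The theorem is not new. The proofs of (a) and (c) are, and they use none of the steps just listed.

* The two sides of (a) have the same degree. So a map between them is an isomorphism as soon as it is one at a single point. At the supersingular point, injectivity can be tested on the vectors fixed by an automorphism of order 3. This leaves a $4\times4$ block triangular matrix.
* We generate the summand $\omega^{-6}$ by a cusp form $b$. Then $\operatorname{tr}(b^2)$ is a unit multiple of $\Delta$, so $\Delta b$ is, up to a unit, a square root of the periodicity class $\Delta^3$ for the trace pairing. This gives the shift $36=72/2$.

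The shape of the map in §4 follows [MO, Proposition 7.6], with a different form of weight 6. The passage from (a) to (b) is that of [MO, §8], which builds on [Me1] and [BO]; we give it in full. Testing vector bundles against automorphism groups of points is a standard idea (compare [Me2]). No result of [MO] is assumed.

## 2. Standard facts

### Quoted results

We use the following facts about modular curves.

**(G1)** The maps $f,g,h$ are finite flat of degrees $3,48,8$, and are étale over $M$. The stack $X$ is a smooth projective curve over $\mathbb Z_{(3)}$ with geometrically connected fibres and a rational cusp [DR; Co]. Over $\mathbb C$, the curve $X_1(7)$ has genus 0, six cusps, and degree 24 over the $j$-line. The curve $X_0(7)$ has two cusps, of widths 1 and 7 [DS, Chapter 3].

**(G2)** The form $\Delta$ is invertible on $M$ and has a simple zero at the cusp of $\overline M$. In level one, there are no nonzero cusp forms of weight 6, and those of weight 12 form $\mathbb Z_{(3)}\Delta$ [De].

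We use the following facts from homotopy theory.

**(T1)** There is a sheaf of $E_\infty$-rings $\mathcal O^{\rm top}$ on $\overline M$ with $\pi_{2m}=\omega^m$ and no odd homotopy. It has quasi-coherent algebras $\mathcal E$ and $\mathcal V$ with $\pi_{2m}\mathcal E=E\omega^m$, $\pi_{2m}\mathcal V=V\omega^m$ and no odd homotopy. The sections of $\mathcal O^{\rm top},\mathcal E,\mathcal V$ over $\overline M$ are $\mathrm{Tmf},\mathrm{Tmf}_1(2),\mathrm{Tmf}_0(7)$. Their sections over $M$ are the periodic versions. (Goerss–Hopkins–Miller [DFHH] and Hill–Lawson [HL]; see also [Me3, §2].)

**(T2)** Taking global sections is a symmetric monoidal equivalence from quasi-coherent $\mathcal O^{\rm top}$-modules on $\overline M$ to $\mathrm{Tmf}$-modules. The same holds for $M$ and $\mathrm{TMF}$ [MM].

**(T3)** The form $\Delta^3$ lifts to $\pi_{72}\mathrm{TMF}$ (Hopkins–Mahowald; see [Ba, §6]).

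### Level 7

By (G1), $X\cong\mathbb P^1_{\mathbb Z_{(3)}}$. The divisor of $\Delta$ on $X$ has degree 24, so
$$\omega|_X\cong\mathcal O_{\mathbb P^1}(2).$$
Since $g$ is affine, it follows that
$$\operatorname{Ext}^1(\omega^{-m},U)=H^1(X,\omega^m)=0\qquad(m\ge0).\tag{1}$$

Let $D=(\mathbb Z/7)^\times$. The map $M_1(7)\to M_0(7)$ is a $D$-torsor, and passing to integral closures gives $V=U^D$. So a form of weight $m$ for $\Gamma_0(7)$ can be viewed either as a $D$-invariant element of $H^0(X,\omega^m)$ or as a map $\omega^{-m}\to V$. We write $\operatorname{tr}:V\to\mathcal O$ for the trace of the algebra $V$.

### Level 2

The following description is well known (compare [Ba, §5]). The stack $\overline M$ has a smooth cover given by the curves
$$y^2=\psi(x)=x^3+a_2x^2+a_4x+a_6$$
for which $\psi$ has no triple root. The coordinate changes have the form $x\mapsto\lambda^2x+r$, $y\mapsto\lambda^3y$. Points of order 2 correspond to roots of $\psi$. The scheme $\psi(x)=0$ is smooth over $\mathbb Z_{(3)}$, as one sees by solving for $a_6$. It is therefore the normalization, and $E=\mathcal O[x]/\psi$ on this cover. This has three consequences.

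**(E1)** The filtration of $E$ by degree in $x$ is preserved by coordinate changes. Its successive quotients are $\mathcal O,\omega^{-2},\omega^{-4}$, beginning with the constants. In particular $\det E\cong\omega^{-6}$.

**(E2)** Multiplication followed by the projection $E\to\omega^{-4}$ is a perfect pairing. Indeed, its matrix in the basis $1,x,x^2$ has ones on the antidiagonal and zeros above it. So $E^\vee\cong E\omega^4$.

**(E3)** Moving the chosen root to 0 gives $y^2=x^3+a_2x^2+a_4x$ and identifies $\overline M_1(2)$ with $[(\mathbb A^2\smallsetminus0)/\mathbb G_m]$. Two invariant affine opens cover $\mathbb A^2\smallsetminus0$, and taking $\mathbb G_m$-invariants is exact. So quasi-coherent sheaves on $\overline M_1(2)$ have no cohomology above degree 1. The weight 4 form $a_4$ divides $\Delta=16a_4^2(a_2^2-4a_4)$.

## 3. One elliptic curve and two modular forms

Let $k=\overline{\mathbb F}_3$, and let $C$ be the elliptic curve $y^2=x^3-x$ over $k$. Its automorphism group has order 12 [Si, III.10.1] and is generated by
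$$\sigma(x,y)=(x+1,y),\qquad\iota(x,y)=(-x,\sqrt{-1}\,y).$$
We have $\sigma^3=1$, $\iota^2=-1$ and $\iota\sigma\iota^{-1}=\sigma^{-1}$. Thus $\langle\sigma\rangle$ is the only subgroup of order 3.

Let $\Lambda$ be the set of the eight subgroups of order 7 of $C$. The ring $\operatorname{End}(C)$ has no zero divisors, so $\sigma^2+\sigma+1=0$. The roots of this polynomial in $\mathbb F_7$ are 2 and 4. Both are eigenvalues of $\sigma$ on $C[7]$, because the determinant is $\deg\sigma=1$. Hence *$\sigma$ fixes exactly two elements of $\Lambda$*, and the other six form two orbits of size 3.

The fibre $F_C$ of a vector bundle $F$ on $\overline M$ is a representation of $\operatorname{Aut}(C)$. Since $f$ and $h$ are étale at $C$, we have the following descriptions.

* $E_C$ is the algebra of $k$-valued functions on the three points of order 2, which $\sigma$ permutes cyclically.
* $V_C$ is the algebra of $k$-valued functions on $\Lambda$, and $\operatorname{tr}$ is summation over $\Lambda$.

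Trivialize $\omega_C$ by $dx/y$, which is fixed by $\sigma$ and multiplied by $\sqrt{-1}$ under $\iota$. A form $u$ of even weight $2m$ on $X$ then has a value $u(P)\in k$ at each point $P\in C$ of order 7, and
$$u(\sigma P)=u(P),\qquad u(\iota P)=(-1)^m u(P),\qquad u(-P)=u(P).\tag{2}$$
If $u$ is $D$-invariant, these values define a function on $\Lambda$.

**Lemma 1.** *There is a form $b$ of weight 6 for $\Gamma_0(7)$ that vanishes nowhere on $\Lambda$ and satisfies*
$$\operatorname{tr}(b)=0,\qquad\operatorname{tr}(b^2)=c\Delta\quad\text{with }c\in\mathbb Z_{(3)}^\times .$$
*Moreover, $\iota$ interchanges the two subgroups fixed by $\sigma$.*

*Proof.* On $X=\mathbb P^1$, the form $\Delta$ is a binary form over $\mathbb Z_{(3)}$ that is not divisible by 3. Its complex zeros are the six cusps. Let $\theta$ be the product of its distinct irreducible factors. Then $\theta$ has degree 6, so it is a modular form of weight 3.

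By Gauss's lemma, the forms of weight 3 vanishing at all six cusps form the module $\mathbb Z_{(3)}\theta$. The finite group $D$ preserves this module, so it acts on $\theta$ by signs. Therefore $b=\theta^2$ is $D$-invariant. It vanishes nowhere on $\Lambda$, because $\theta$ divides $\Delta$.

Let $H_0\in\Lambda$ be fixed by $\sigma$. Then $\iota H_0$ is also fixed by $\sigma$. By (2), $b(\iota H_0)=-b(H_0)\neq b(H_0)$, so $\iota H_0\ne H_0$.

As $b$ vanishes at all cusps, $\operatorname{tr}(b)$ and $\operatorname{tr}(b^2)$ are cusp forms of level one. By (G2), $\operatorname{tr}(b)=0$ and $\operatorname{tr}(b^2)=c\Delta$ for some $c\in\mathbb Z_{(3)}$. Now evaluate at $C$. The $\sigma$-orbits of size 3 contribute zero, so
$$\operatorname{tr}(b^2)(C)=\sum_{H\in\Lambda}b(H)^2=2\,b(H_0)^2\ne0 .$$
Hence $c$ is a unit. ∎

Up to a scalar, $b$ is the classical form $\eta(\tau)^6\eta(7\tau)^6$. We do not need this formula.

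**Lemma 2.** *There is a map $\alpha:E\omega^{-2}\to V$ whose restriction to $\omega^{-2}\subset E\omega^{-2}$ is a weight 2 form $a$ with the following properties: $a$ vanishes at the two subgroups fixed by $\sigma$, and $a(H_1)\neq0$ for some $H_1\in\Lambda$.*

*Proof.* Choose $H_1=\langle P\rangle\in\Lambda$ not fixed by $\sigma$. The points $(C,P)$, $(C,2P)$, $(C,4P)$ of $X(k)$ are distinct. Otherwise some automorphism of $C$ would act on $H_1$ with order 3, and the stabilizer of $H_1$ would contain $\sigma$.

Since $\omega^2|_X=\mathcal O_{\mathbb P^1}(4)$, some section of $\omega^2$ on $X_k$ is nonzero at the first of these points and zero at the other two. Thus the linear functional
$$u\longmapsto\sum_{d\in D}u(dP)=2\bigl(u(P)+u(2P)+u(4P)\bigr)$$
on $H^0(X_k,\omega^2)=H^0(X,\omega^2)\otimes k$ is nonzero. Choose $u\in H^0(X,\omega^2)$ on which it does not vanish.

By (E1) and (1), the map $u:\omega^{-2}\to U$ extends to a map $E\omega^{-2}\to U$. Let $\alpha$ be the composite of such an extension with $\sum_{d\in D}d:U\to V$. Then $a(H)$ is the sum of the values of $u$ at the six generators of $H$. In particular $a(H_1)\ne0$.

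If $H$ is fixed by $\sigma$, then $\sigma$ acts on it by 2 or 4, so the automorphisms $\pm\sigma^n$ permute its generators transitively. By (2), the six values of $u$ are equal. Their sum is zero in $k$. ∎

## 4. Proof of (a)

Consider the map of vector bundles of rank 8
$$\varphi=(1,\ b,\ \alpha,\ a\cdot\alpha):\quad W=\mathcal O\oplus\omega^{-6}\oplus E\omega^{-2}\oplus E\omega^{-4}\longrightarrow V .$$

**Step 1: $\varphi$ is an isomorphism at $C$.** The kernel of $\varphi_C$ is stable under $\sigma$, and $(\sigma-1)^3=0$ in characteristic 3. So a nonzero kernel would contain a nonzero $\sigma$-fixed vector.

The $\sigma$-fixed vectors of $E_C$ are the constants. Hence $W_C^\sigma$ has a basis of four vectors, one in each summand, and $\varphi_C$ sends them to the functions $1,b,a,a^2$ on $\Lambda$. Put $s=b(H_0)$ and $t=a(H_1)$, which are both nonzero. By Lemmas 1 and 2 and formula (2), the four functions take the following values:
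$$
\begin{array}{c|cccc}
 & H_0&\iota H_0&H_1&\iota H_1\\\hline
1&1&1&1&1\\
b&s&-s&*&*\\
a&0&0&t&-t\\
a^2&0&0&t^2&t^2
\end{array}
$$
The determinant is $-4st^3\ne0$. So $\varphi_C$ is injective, and hence bijective.

**Step 2: $\det\varphi$ is a constant.** By (E1),
$$\det W\cong\omega^{-6}\otimes\omega^{-12}\otimes\omega^{-18}=\omega^{-36}.$$
Thus $\det\varphi$ is a section of the line bundle $N=(\det V)\,\omega^{36}$.

We compute the degree of $N$ over $\mathbb C$. The discriminant of the trace form of $V$ is a section of $(\det V)^{-2}$. It is invertible on $M$, where $h$ is étale. At the cusp, the completion of $V$ is $\mathbb C[[q]]\times\mathbb C[[q^{1/7}]]$, whose discriminant vanishes to order 6. Dividing the discriminant by $\Delta^6$ therefore trivializes $N^{-2}$ over $\mathbb C$.

It follows that $g^*N$ has degree 0 on $X=\mathbb P^1_{\mathbb Z_{(3)}}$, so it is trivial. Thus $g^*\det\varphi$ is a constant in $\mathbb Z_{(3)}$. By Step 1, this constant is nonzero in $k$, so it is a unit. Since $g$ is surjective, $\det\varphi$ vanishes nowhere, and $\varphi$ is an isomorphism. ∎

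## 5. Proof of (b)

Call a quasi-coherent $\mathcal O^{\rm top}$-module $\mathcal F$ an *even bundle* if it has no odd homotopy and $\pi_0\mathcal F$ is a vector bundle. Such a module is locally a finite sum of copies of $\mathcal O^{\rm top}$, so it is dualizable. On even bundles, $\pi_0$ detects equivalences and commutes with duals and tensor products. Also $\pi_0\Sigma^{2m}\mathcal F=(\pi_0\mathcal F)\,\omega^{-m}$.

In particular, the algebraic trace is induced by the map
$$\operatorname{tr}:\mathcal V\longrightarrow\mathcal V^\vee\otimes\mathcal V\longrightarrow\mathcal O^{\rm top},$$
where the first arrow is adjoint to multiplication and the second is evaluation.

**Lemma 3.** *Let $\mathcal F$ be an even bundle on $\overline M$, and let $\mathcal Q$ be a finite sum of even suspensions of $\mathcal E$. Every map of vector bundles $\pi_0\mathcal Q\to\pi_0\mathcal F$ or $\pi_0\mathcal F\to\pi_0\mathcal Q$ is induced by a map of $\mathcal O^{\rm top}$-modules.*

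*Proof.* Let $\mathcal H$ be $\mathcal Q^\vee\otimes\mathcal F$ or $\mathcal F^\vee\otimes\mathcal Q$. By (E2), each homotopy sheaf of $\mathcal H$ has the form $E\otimes G=f_*f^*G$ for a vector bundle $G$. Since $f$ is affine, (E3) shows that these sheaves have no cohomology above degree 1. The descent spectral sequence for $\mathcal H$ is therefore concentrated in cohomological degrees 0 and 1. Hence its edge map $\pi_0\Gamma(\mathcal H)\to H^0(\overline M,\pi_0\mathcal H)$ is onto. ∎

Take $\mathcal Q=\Sigma^4\mathcal E\oplus\Sigma^8\mathcal E$, and use $\varphi$ to identify $V$ with $\mathcal O\oplus\omega^{-6}\oplus\pi_0\mathcal Q$. By Lemma 3, the inclusion of the last summand and the projection onto it lift to maps $i:\mathcal Q\to\mathcal V$ and $p:\mathcal V\to\mathcal Q$. Consider the composite
$$\mathcal O^{\rm top}\oplus\mathcal Q\xrightarrow{\ (1,\,i)\ }\mathcal V\xrightarrow{\ (\operatorname{tr},\,p)\ }\mathcal O^{\rm top}\oplus\mathcal Q .$$
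On $\pi_0$ it is triangular, with diagonal entries $\operatorname{tr}(1)=8$ and the identity. So it is an equivalence. Writing $\mathcal L$ for the fibre of $(\operatorname{tr},p)$, we obtain
$$\mathcal V\simeq\mathcal O^{\rm top}\oplus\Sigma^4\mathcal E\oplus\Sigma^8\mathcal E\oplus\mathcal L.\tag{3}$$

Since $\operatorname{tr}(b)=0$, the subbundle $\pi_0\mathcal L\subset V$ is exactly the image of $b:\omega^{-6}\to V$. Thus $\mathcal L$ is an even bundle of rank one, and so it is invertible. By (T2), $L=\Gamma(\overline M,\mathcal L)$ is an invertible $\mathrm{Tmf}$-module. Taking global sections in (3) proves (b). ∎

## 6. Proof of (c)

We need a version of Hensel's lemma for square roots.

**Lemma 4.** *Let $\mathcal N$ be an even bundle of rank one on $M$, and let $e$ be a global section generating $\pi_0\mathcal N$. If $e\otimes e$ lifts to $\pi_0\Gamma(M,\mathcal N\otimes\mathcal N)$, then $\mathcal N\simeq\mathcal O^{\rm top}|_M$.*

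*Proof.* For each affine scheme $S$ étale over $M$, let
$$A(S)\subset\Omega^\infty\mathcal N(S),\qquad B(S)\subset\Omega^\infty(\mathcal N\otimes\mathcal N)(S)$$
be the path components of $e$ and $e\otimes e$. The rule $z\mapsto z\otimes z$ gives a map $A(S)\to B(S)$, natural in $S$.

This map is an equivalence. Indeed, a representative of $e$ identifies $\mathcal N(S)$ with $R=\mathcal O^{\rm top}(S)$. It identifies our map with the squaring map on the component of 1 in $\Omega^\infty R$, which is a connected $H$-space under multiplication. Squaring induces multiplication by 2 on its homotopy groups $\pi_nR$, $n\ge1$, and 2 is invertible in $R$.

Consequently $\lim_SA(S)\simeq\lim_SB(S)$. These homotopy limits are the spaces of global sections lifting $e$ and $e\otimes e$, respectively. The second is nonempty by assumption, so the first is too. A lift of $e$ is a map $\mathcal O^{\rm top}|_M\to\mathcal N$ that is an isomorphism on $\pi_0$, hence an equivalence. ∎

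Now restrict the trace form to $\mathcal L$:
$$\mathcal L\otimes\mathcal L\longrightarrow\mathcal V\otimes\mathcal V\longrightarrow\mathcal V\xrightarrow{\ \operatorname{tr}\ }\mathcal O^{\rm top}.\tag{4}$$
By Lemma 1, this sends $b\otimes b$ to $c\Delta$ on homotopy sheaves, with $c$ a unit. So (4) is an equivalence over $M$.

Put $\mathcal N=\Sigma^{-36}\mathcal L|_M$. The line bundle $\pi_0\mathcal N=(\pi_0\mathcal L)\,\omega^{18}|_M$ is generated by the weight 18 form $e=\Delta b$. The pairing (4) gives an equivalence
$$\mathcal N\otimes\mathcal N\simeq\Sigma^{-72}\mathcal O^{\rm top}|_M,\qquad e\otimes e\longmapsto c\Delta^3 .$$
By (T3), $c\Delta^3$ lifts to $\pi_{72}\mathrm{TMF}$. Lemma 4 therefore gives $\mathcal L|_M\simeq\Sigma^{36}\mathcal O^{\rm top}|_M$. By (T2),
$$L\otimes_{\mathrm{Tmf}}\mathrm{TMF}\simeq\Gamma(M,\mathcal L)\simeq\Sigma^{36}\mathrm{TMF}.$$

Finally, multiplication by $a_4$ is a map $E\omega^{-4}\to E$, which lifts to $\Sigma^8\mathcal E\to\mathcal E$ by Lemma 3. This is an equivalence over $M$, because $a_4$ divides $\Delta$. Taking sections of (3) over $M$ now proves (c). ∎

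## 7. Two complements

Two further statements of [MO] follow quickly.

**The module $L$ is not a suspension of $\mathrm{Tmf}$.** If $L\simeq\Sigma^n\mathrm{Tmf}$, then $\mathcal L\simeq\Sigma^n\mathcal O^{\rm top}$ by (T2). Comparing the degrees of $\pi_0$ on $X$ gives $n=12$. Then (4) lifts a unit multiple of $\Delta$ to $\pi_{24}\mathrm{Tmf}$. This contradicts the nonzero differential $d_5(\Delta)$ in level one [Ba, §6].

**Part (a) holds on the stack $M_{\rm cub}$ of all Weierstrass cubics** [MO, Theorem 7.7]. Here $E$ and $V$ are replaced by the algebras defining the normalizations of $M_{\rm cub}$ in $M_1(2)$ and $M_0(7)$.

Let $j:\overline M\to M_{\rm cub}$ be the open inclusion, and put $R=\mathbb Z_{(3)}[a_2,a_4,a_6]$. On the smooth cover $\operatorname{Spec}R$ of $M_{\rm cub}$, the complement of $\overline M$ is the triple root locus, which has codimension 2. An element of a finite étale $R[\Delta^{-1}]$-algebra is integral over $R$ exactly when its characteristic polynomial has coefficients in $R$. Since $R$ is normal, this can be tested away from codimension 2. Hence $j_*\mathcal O=\mathcal O$, and $j_*E$ and $j_*V$ are the algebras of the two normalizations. Since $j_*$ commutes with twisting by $\omega$, applying it to (a) proves the claim.
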